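\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\calX}{{\mathcal X}}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{conj}{Conjecture}
\newtheorem{question}{Question}

\begin{document}

\title[Random Equations on Abelian Varieties]{Random Equations on Abelian Varieties and \\ Values of Rational Functions on Mordell--Weil Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poonen and Voloch conjectured that almost no hypersurface of large degree in projective space has a rational point. We solve the corresponding problem for hypersurfaces in an abelian variety, or in any variety finite over one, with no condition on the Mordell--Weil rank. In fact we give an asymptotic formula, with a power saving, for the number of hyperplane sections having a rational point. It follows that a positive proportion of the hyperplane sections of an abelian variety of dimension at least~$2$ violate the Hasse principle. We also treat pencils, where the answer has a different shape: the number of values of height at most $B$ taken by any rational map on a Mordell--Weil group is asymptotic to $c(\log B)^{\rho/2}$ for an integer $\rho$.
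\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $V\subset\PP^N$ be a projective variety over $\Q$. A point $t=(t_0:\cdots:t_N)$ of the dual projective space determines a hyperplane section
$$V_t=\{x\in V: t_0x_0+\cdots+t_Nx_N=0\}.$$
We call a rational $t$ {\em soluble} if $V_t(\Q)$ is nonempty. Let $H(t)$ be the Euclidean length of a primitive integer vector representing $t$. The number of $t$ with $H(t)\le B$ has order $B^{N+1}$, and one would like to know how many of them are soluble. For Veronese embeddings of projective space, Poonen and Voloch~\cite{PV} made the following prediction.

\begin{conj}
\label{pv}
If $n\ge2$ and $d>n+1$, then the hypersurfaces of degree $d$ in $\PP^n$ over $\Q$ that have a rational point form a set of density~$0$.
\end{conj}

As far as we know, this is open for every such $n$ and $d$. For hyperelliptic curves there are results of Poonen and Stoll~\cite{PS} and Bhargava~\cite{Bh}, whose upper bounds for the analogous densities tend to $0$ only as the genus grows. The heuristic behind the conjecture is that a point $x$ lies on about $B^N/H(x)$ sections, and that the sum of $1/H(x)$ converges. The difficulty is that each section might have a point of enormous height. Our main theorem says that the heuristic gives exactly the right answer when projective space is replaced by an abelian variety.

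\begin{thm}
\label{sections}
Let $N\ge2$, and let $V\subset\PP^N$ be a projective variety over $\Q$ with a finite morphism to an abelian variety $A$ over $\Q$. Let $r$ be the rank of $A(\Q)$. Then for $B\ge2$ the number of soluble $t$ with $H(t)\le B$ is
$$\frac{\omega_N}{2\zeta(N)}\Bigg(\sum_{x\in V(\Q)}\frac1{H(x)}\Bigg)B^N+O\left(B^{N-1}(\log B)^{r+1}\right),$$
where $\omega_N$ is the volume of the unit ball in $\R^N$, and the sum converges. Only $O(B^{N-1}(\log B)^r)$ of these sections have more than one rational point.
\end{thm}

In particular, on any abelian surface over $\Q$, almost all curves in a very ample linear system have no rational point. Local obstructions do not explain this, as we will see in Section~\ref{hasse}. We also obtain density~$0$ for arbitrary families of subvarieties of $V$ over a projective space, apart from points common to all members (Proposition~\ref{families}).

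A member of a pencil has a rational point outside the base locus exactly when its parameter is a value of the rational function defining the pencil. So the case of pencils is contained in the next theorem, in which $h$ is the absolute logarithmic height.

\begin{thm}
\label{values}
Let $A$ be an abelian variety over a number field $k$, and let $r$ be the rank of $A(k)$. Let $U\subset A$ be a locally closed subvariety with $U(k)\ne\emptyset$, and let $f:U\to\PP^e$ be a morphism over $k$. Then there are $c>0$ and an integer $0\le\rho\le r$ such that
$$\#\{y\in f(U(k)):h(y)\le T\}\sim c\,T^{\rho/2}\qquad(T\to\infty).$$
If $U(k)$ is Zariski dense in $A$, and $f$ is invariant under translation by no nonzero abelian subvariety, then $\rho=r$.
\end{thm}

For example, let $E$ be an elliptic curve over $\Q$ of rank $r\ge1$, in Weierstrass form. The number of rational numbers of height at most $B$ of the form $x(P_1)+\cdots+x(P_j)$, with all $P_i\in E(\Q)$ nonzero, is asymptotic to a positive constant times $(\log B)^{jr/2}$.

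When $f$ is a projective embedding of $A$, Theorem~\ref{values} is due to N\'eron~\cite{Ne}. The new difficulty is the base locus of $f$, which can make $h(f(P))$ smaller than expected. The closest earlier results we know concern tori. Corvaja, Demeio, Rapinchuk, Ren and Zannier~\cite{CDRRZ} found the asymptotic number of values of a {\em regular} map on a finitely generated multiplicative group. Ostafe, Pomerance and Shparlinski~\cite{OPS} used congruences to bound the number of linear equations soluble in such a group.

Both proofs regard the rational points of a subvariety as its intersection with the Mordell--Weil group. Chabauty's method controls such an intersection only when the rank is small. We use instead a height bound of the kind proved by von Buhren~\cite{vB}, which we derive in Section~\ref{bound} from an inequality of R\'emond, Ange and Dill. In Section~\ref{cosets} we turn it into a short list of subvarieties that accounts for the rational points on all sections of bounded height at once. Theorem~\ref{sections} is proved in Section~\ref{counting}. For Theorem~\ref{values} we must also show that the base locus has a negligible effect at almost every point. We do this in Section~\ref{gcd}, and finish the proof in Section~\ref{asymptotic}.

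Our implied constants are ineffective, and we make no progress on Conjecture~\ref{pv} itself. Section~\ref{remarks} describes the first case beyond the method.

\section{Generalities on heights of subvarieties}
\label{generalities}

Unless a ground field is mentioned, varieties and points are over $\Qbar$. Let $A$ be an abelian variety of dimension $g$. We fix a projectively normal embedding $A\subset\PP^n$ given by a symmetric very ample line bundle $L$. Write $|P|^2$ for the N\'eron--Tate height, so that $|P|^2=h(P)+O(1)$. If $\Gamma\subset A(\Qbar)$ is a subgroup of finite rank, then $|\cdot|$ is a Euclidean norm on $\Gamma\otimes\R$.

A {\em coset} in $A$ is a translate of an abelian subvariety, possibly of dimension~$0$. For a closed subset $X\subset A$, let $X^\circ$ be the set of points of $X$ lying on no coset of positive dimension contained in $X$. We will use Faltings' theorem~\cite{Fa}: if $\Gamma$ is finitely generated, then the Zariski closure of any subset of $\Gamma$ is a finite union of cosets.

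The height of a nonzero form is the height of its vector of coefficients, regarded as a projective point. The height $h(X)$ of an irreducible projective variety is the height of its Chow form. The other usual normalizations differ from this by an amount bounded in terms of the degree and the ambient dimension. For $T\ge1$, a closed subset of projective space has {\em type $(d,T)$} if it is the zero set of a collection of forms of degree at most $d$ and height at most $T$. Any intersection of sets of type $(d,T)$ has type $(d,T)$.

\begin{lemma}
\label{types}
Let $X$ have type $(d,T)$. The constants below depend only on $d$, the ambient spaces, and the objects described as fixed.
\begin{enumerate}
\item[(a)] $X$ has $O(1)$ irreducible components. Each has degree $O(1)$, height $O(T)$, and type $(O(1),O(T))$.
\item[(b)] If $\calX\subset\PP^n\times\PP^e$ is a fixed closed subset, then its fiber $\calX_u$ over $u\in\PP^e$ has type $(O(1),O(1+h(u)))$.
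\item[(c)] The image or preimage of $X$ under a fixed morphism of projective varieties has type $(O(1),O(T))$.
\item[(d)] If $X$ lies in the fixed abelian variety $A$, and $Q\in A$, then $X+Q$ has type $(O(1),O(T+|Q|^2))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bounds on the number, degree and height of the components are the geometric and arithmetic B\'ezout theorems~\cite{BGS}. An irreducible variety is cut out by forms of its own degree whose coefficients are fixed linear forms in the coefficients of its Chow form. This gives the rest of~(a). For~(b), substitute $u$ into equations for $\calX$.

For the last two parts, multiply by monomials so that all equations of $X$ have degree $d$, and keep a maximal independent subset. Scale each one to have a coefficient equal to $1$. Their joint coefficient vector $u$ then has height $O(T)$, and $X$ is the fiber over $u$ of a universal closed family. By properness, the sets in~(c) and~(d) are fibers of fixed closed families over $u$ and $(u,Q)$ respectively. Now apply~(b).
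\end{proof}

The following lemma goes back to Bogomolov~\cite{Bo}.

\begin{lemma}
\label{finitelist}
For each $d$ there is a finite set $\calG_d$ of abelian subvarieties of $A$ with the following property. If $X\subset A$ has type $(d,T)$ for some $T$, then every maximal coset in $X$ is a translate of a member of $\calG_d$.
\end{lemma}

\begin{proof}
Let $P+G$ be a maximal coset in $X$. Let $Y$ be a component through $P$ of $X_G=\{x:x+G\subset X\}$. It is stable under $G$. The set $\bigcap_{y\in Y}(X-y)$ contains $G$; let $Z$ be a component of it containing $G$.

The closure of $Y+Z$ is irreducible, contains $Y$, and lies in $X_G$, so it equals $Y$. Thus $Z$ lies in the identity component of the stabilizer of $Y$, which is $G$ by maximality. Hence $G=Z$ is a component of a set defined by forms of degree $O(1)$, and so it has degree $O(1)$. An abelian variety has only finitely many abelian subvarieties of bounded degree.
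\end{proof}

\section{A height bound for varying subvarieties}
\label{bound}

A bound of the following shape is due to von Buhren~\cite{vB}, and we claim no novelty for it. We include a derivation of the exact form we need.

\begin{prop}
\label{linear}
Let $\Gamma\subset A(\Qbar)$ have finite rank, and let $d\ge1$. There is a constant $C$ such that $|P|^2\le CT$ whenever $X\subset A$ has type $(d,T)$ and $P\in X^\circ\cap\Gamma$.
\end{prop}

The input is R\'emond's generalized Vojta inequality~\cite{Re}, as extended to products of different varieties by Ange and Dill. The statement below is the case $t_1=t_2=4$, $\theta=1$, $\omega=0$ of the main theorem of~\cite{Di}, applied on the product itself, with the open set there taken to be $\{\sigma\ne0\}$.

\begin{thm}
\label{vojta}
Given positive integers $m\ge2$, $n$, $d$, $q$, there is $c_0\ge1$ with the following property. Let $X_1,\ldots,X_m\subset\PP^n$ be irreducible, of positive dimension and degree at most $d$. Let $x=(x_i)$ be a point of $X=\prod X_i$. Let $a_1,\ldots,a_m$ be positive integers, and put $\calN=\calO_X(a_1,\ldots,a_m)$.

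Let $\calM$ be a nef line bundle on $X$ with a section $\sigma$ not vanishing at $x$, and let $z_1,\ldots,z_q$ be sections generating $\calN^4\otimes\calM^{-1}$. Suppose that the $\sigma z_j$ are restrictions of forms $F_j$ of multidegree $(4a_i)$, whose joint coefficient vector has height at most $\delta\sum a_i$, where $\delta\ge1$. Suppose also that
\begin{enumerate}
\item[(i)] $(\calM^{\dim Y}\cdot Y)\ge\prod a_i^{\dim Y_i}$ for each product $Y=\prod Y_i$ of irreducible closed subvarieties with $x\in Y\subset X$;
\item[(ii)] $a_i\ge c_0a_{i+1}$ for $i<m$;
\item[(iii)] $h(x_i)\ge c_0(h(X_i)+\delta)$ for all $i$.
\end{enumerate}
Then
$$\sum a_ih(x_i)\le c_0\Big(4\sum a_ih(x_i)-h(F_1(x):\cdots:F_q(x))\Big).$$
\end{thm}

\begin{proof}[Proof of Proposition~\ref{linear}]
By Lemma~\ref{types}(a), it suffices to prove $|P|^2=O(1+h(X))$ for irreducible $X$ of bounded degree. This is clear if $X$ is a point. If it fails in general, there is a sequence of pairs $(X,P)$ with $\dim X>0$ and $|P|^2/(1+h(X))\to\infty$.

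Write $P=2^ev$ in $\Gamma\otimes\R$, with $e\in\Z$ and $1\le|v|<2$, and pass to a subsequence along which $v$ converges. Put $m=g+1$ and $q=(n+1)^{m+1}$. Choose $m$ pairs $(X_i,P_i)$ from the sequence so that the $|v_i-v_{i+1}|$ are very small, while $e_1$, the differences $e_{i+1}-e_i$, and the ratios $|P_i|^2/(1+h(X_i))$ are very large. Put $s_i=2^{e_m-e_i}$ and $a_i=s_i^2$.

Let $p_i:A^m\to A$ be the projections, and define
$$\calM^{\pm}=\bigotimes_{i<m}(s_ip_i\pm s_{i+1}p_{i+1})^*L.$$
We apply Theorem~\ref{vojta} to $x=(P_i)$ and the restriction $\calM$ of $\calM^-$, which is nef.

We first construct the forms. Let $\xi_0,\ldots,\xi_n$ be the coordinates on $A$. By the theorem of the cube and projective normality, the products $\xi_j(u-w)\xi_l(u+w)$ are given by fixed forms of bidegree $(2,2)$ in $(u,w)$. Also
$$\calN^4\otimes\calM^{-1}\cong\calM^+\otimes\calO(2a_1,0,\ldots,0,2a_m).$$
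Let $\sigma=\prod_{i<m}\xi_{j_i}(s_ip_i-s_{i+1}p_{i+1})$, with the $j_i$ chosen so that $\sigma(x)\ne0$. For the generators $z_j$, take all $q$ products
$$\xi_{l_0}(p_1)^{2a_1}\,\xi_{l_m}(p_m)^{2a_m}\prod_{i<m}\xi_{l_i}(s_ip_i+s_{i+1}p_{i+1}).$$
Duplication is given by a fixed tuple $\Delta$ of quartic forms. At each place, its $e$-th iterate has norm at most $\|\Delta\|^{(4^e-1)/3}$, where we use the sum norm on coefficients at infinite places and the maximum norm at finite ones. Substituting these iterates into the forms of bidegree $(2,2)$ gives forms $F_j$ as required, with $\delta$ depending only on $A$ and its embedding. Our choice of pairs therefore ensures~(ii) and~(iii).

To check~(i), let $\beta:A^m\to A^{m-1}$ send $(y_i)$ to $(y_i-y_{i+1})$, and let $\calM_1=\beta^*(L\boxtimes\cdots\boxtimes L)$. Multiplication by $s_i$ acts on $H_{2\dim Y_i}(A(\C),\Z)$ as $a_i^{\dim Y_i}$, so
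$$(\calM^{\dim Y}\cdot Y)=(\calM_1^{\dim Y}\cdot Y)\prod a_i^{\dim Y_i}.$$
The first factor on the right is a positive integer if $\beta|_Y$ is generically finite onto its image. At a smooth point $(y_i)$ of $Y$, the kernel of its differential is $\bigcap T_{y_i}Y_i\subset\operatorname{Lie}A$. Each $Y_i$ has finite stabilizer, because it contains $P_i\in X_i^\circ$. Hence no nonzero invariant vector field is tangent to $Y_i$ at all smooth points. We can thus choose the $y_i$ successively so that the intersection drops in dimension until it is zero. This proves~(i).

Finally, the height of $(F_1(x):\cdots:F_q(x))$ is
$$2a_1h(P_1)+2a_mh(P_m)+\sum_{i<m}h(s_iP_i+s_{i+1}P_{i+1}).$$
By Theorem~\ref{vojta} and the parallelogram law,
$$\sum_i|s_iP_i|^2\le c_0\sum_{i<m}|s_iP_i-s_{i+1}P_{i+1}|^2+O(a_1).$$
Dividing by $4^{e_m}$ gives $m\le c_0\sum|v_i-v_{i+1}|^2+O(4^{-e_1})$, which contradicts our choices.
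\end{proof}

\section{Cosets of small height}
\label{cosets}

We next account for the points outside $X^\circ$.

\begin{prop}
\label{smallcosets}
Let $\Gamma\subset A(\Qbar)$ be finitely generated, and let $d\ge1$. If $X\subset A$ has type $(d,T)$ and $P\in X\cap\Gamma$, then there are $G\in\calG_d$ and $Q\in\Gamma$ with
$$P\in Q+G\subset X,\qquad |Q|^2=O(T).$$
\end{prop}

\begin{proof}
For each $G\in\calG_d$ fix an abelian subvariety $G'$ with $G+G'=A$ and $G\cap G'$ finite. The group $\Gamma_G=(\Gamma+G)\cap G'$ is finitely generated.

Let $P+G$ be a maximal coset in $X$ through $P$, and choose $P'\in(P+G)\cap G'$. Then $P'\in\Gamma_G$. By Lemma~\ref{types}(d), the set
$$X'=\{x\in G':x+G\subset X\}=G'\cap\bigcap_{\tau\in G_{\rm tors}}(X-\tau)$$
has type $(O(1),O(T))$. A coset of positive dimension in $X'$ through $P'$ would enlarge $P+G$ inside $X$, so $P'\in(X')^\circ$. Proposition~\ref{linear} gives $|P'|^2=O(T)$.

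Therefore the image of $P$ in $A/G$ has height $O(T)$. It is a combination of fixed generators of the image of $\Gamma$, with coefficients $O(\sqrt T)$. Let $Q$ be the same combination of fixed lifts of these generators to $\Gamma$.
\end{proof}

For the rest of this section and the next, $V$, $A$ and $r$ are as in Theorem~\ref{sections}, and $\pi:V\to A$ is the finite morphism. Since $A(\Q)$ has $O(T^{r/2})$ points of height at most $T$, and the fibers of $\pi$ have bounded size,
\begin{equation}
\label{pointcount}
\#\{x\in V(\Q):h(x)\le T\}=O(T^{r/2}).
\end{equation}

\begin{prop}
\label{list}
Fix $d$. For each $T\ge1$ there is a set $\calW_T$ of $O(T^{r/2})$ irreducible closed subvarieties of $V$ with the following property. If $X\subset V$ has type $(d,T)$ and $x\in X\cap V(\Q)$, then $x\in W\subset X$ for some $W\in\calW_T$.
\end{prop}

\begin{proof}
Let $W$ be a component of $X$ through $x$. By Lemma~\ref{types}, both $W$ and $\pi(W)$ have type $(O(1),O(T))$. Proposition~\ref{smallcosets}, with $\Gamma=A(\Q)$, gives a coset $Z=Q+G$ such that $\pi(x)\in Z\subset\pi(W)$. It too has type $(O(1),O(T))$.

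If $Z\ne\pi(W)$, replace $W$ by a component through $x$ of $W\cap\pi^{-1}(Z)$, and repeat. The dimension drops each time, so after at most $\dim V$ replacements we have $\pi(W)=Z$. Since $\pi$ is finite, $W$ is then a component of $\pi^{-1}(Z)$.

The final $G$ lies in a fixed finite set, and the final $Q$ is one of $O(T^{r/2})$ points of $A(\Q)$. For each such pair, $\pi^{-1}(Q+G)$ has $O(1)$ components. Let $\calW_T$ consist of all these components.
\end{proof}

\section{Counting the soluble sections}
\label{counting}

We first count the hyperplanes through given points. The constants in the following lemma depend only on $N$.

\begin{lemma}
\label{lattice}
Let $N\ge2$ and $B\ge2$. The number of rational hyperplanes $t$ with $H(t)\le B$ through a point $x\in\PP^N(\Q)$ is
$$\frac{\omega_NB^N}{2\zeta(N)H(x)}+O(B^{N-1}\log B).$$
The number through two distinct rational points is $O(B^{N-1})$.
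\end{lemma}

\begin{proof}
Let $\Lambda\subset\Z^{N+1}$ be a lattice of rank $j\ge1$. Its covolume and the lengths of its nonzero vectors are at least $1$. So for $R\ge1$ it has
$$\omega_jR^j/\operatorname{covol}(\Lambda)+O(R^{j-1})$$
nonzero vectors of length at most $R$, uniformly in $\Lambda$ (see~\cite[Lemma~2]{MV}). The second assertion follows by taking $j=N-1$.

The integer vectors orthogonal to $x$ form a saturated lattice of rank $N$ and covolume $H(x)$. By M\"obius inversion, the number of its primitive vectors of length at most $B$ is
$$\sum_{l\le B}\mu(l)\left(\frac{\omega_N(B/l)^N}{H(x)}+O\big((B/l)^{N-1}\big)\right).$$
Evaluate the sum and divide by $2$ to account for signs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sections}]
The sections $V_t$ with $H(t)\le B$ have type $(d,T)$, with $d$ fixed and $T=O(\log B)$. From each $W\in\calW_T$ choose two points of $W\cap V(\Q)$, or all such points if there are fewer than two. Let $S$ consist of the chosen points together with all $x\in V(\Q)$ such that $H(x)\le B$. By Proposition~\ref{list} and~(\ref{pointcount}),
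$$\#S=O((\log B)^{r/2}).$$

If $V_t$ has a rational point, it contains a member of $\calW_T$ with a rational point, and hence a point of $S$. Suppose it has two rational points $x\ne x'$, lying in members $W,W'\subset V_t$ of $\calW_T$. Either one of $W,W'$ contains two points of $S$, or $x$ and $x'$ were themselves chosen. In both cases $V_t$ contains two points of $S$. By Lemma~\ref{lattice}, there are $O((\#S)^2B^{N-1})$ such $t$, which proves the last assertion of the theorem.

By Lemma~\ref{lattice} and the first two terms of inclusion-exclusion, the number of soluble $t$ is
$$\frac{\omega_NB^N}{2\zeta(N)}\sum_{x\in S}\frac1{H(x)}+O\left(B^{N-1}(\log B)^{r+1}\right).$$
Summing~(\ref{pointcount}) over dyadic ranges shows that the points of $V(\Q)$ with $H(x)>B$ contribute $O(B^{-1}(\log B)^{r/2})$ to $\sum1/H(x)$. So the full series converges, and it can replace the sum over $S$.
\end{proof}

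Linearity of the family is not needed to obtain density~$0$.

\begin{prop}
\label{families}
Let $\calX\subset V\times\PP^e$ be closed, and let $X_\infty$ be the intersection of all its geometric fibers. The number of $t\in\PP^e(\Q)$ with $H(t)\le B$ such that $\calX_t\setminus X_\infty$ meets $V(\Q)$ is $O(B^e(\log B)^{r/2})$.
\end{prop}

\begin{proof}
By Lemma~\ref{types}(b) and Proposition~\ref{list}, each such fiber contains some $W\in\calW_T$ not contained in $X_\infty$, where $T=O(\log B)$. Fix $w\in W\setminus X_\infty$. One of the equations of $\calX$ becomes a nonzero form in $t$ when $w$ is substituted. This form has bounded degree, so it has $O(B^e)$ zeros in $\Z^{e+1}$ of length at most $B$. Now sum over $W$.
\end{proof}

\section{Failure of the Hasse principle}
\label{hasse}

\begin{thm}
Let $A\subset\PP^N$ be an abelian variety over $\Q$ of dimension at least $2$, contained in no hyperplane. Then a positive proportion of the sections $A_t$ have points over every completion of $\Q$. Among these, the ones with a rational point have density~$0$.
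\end{thm}

\begin{proof}
The second assertion follows from the first and Theorem~\ref{sections}. For the first we use the following case of a theorem of Bright, Browning and Loughran~\cite[Theorem~1.3]{BBL}. Let $\calX$ be a smooth projective geometrically integral variety over $\Q$ with a rational point. Suppose that the fibers of a morphism $\calX\to\PP^N$ over all points of codimension at most $1$ are geometrically integral. Then a positive proportion of the fibers over $\PP^N(\Q)$ are everywhere locally soluble.

Take $\calX=\{(x,t):x\in A_t\}$, which is a projective bundle over $A$. All its fibers are connected, so the smooth ones are geometrically integral. The singular ones are parametrized by the dual variety. If this is a hypersurface, then by reflexivity its generic point gives a section whose only singularity is one ordinary double point.

Such a section is integral if $\dim A\ge3$, since two components would meet in positive dimension. If $\dim A=2$ and it is reducible, it is $C_1+C_2$ with $C_1\cdot C_2=1$. As $A$ contains no rational curve, $C_i^2+1=\deg C_i\ge3$. Then $C_1^2C_2^2>(C_1\cdot C_2)^2$, contrary to the Hodge index theorem.
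\end{proof}

\section{Base loci and greatest common divisors}
\label{gcd}

In this section $A$ is a nonzero abelian variety over a number field $k$, with $L$ defined over $k$, and $\Gamma\subset A(k)$ is a Zariski dense subgroup of rank $r$. Put $\Gamma_R=\{P\in\Gamma:|P|\le R\}$. A subset of $\Gamma$ has {\em density zero} if it has $o(R^r)$ points in $\Gamma_R$. A proper abelian subvariety meets $\Gamma$ in a subgroup of infinite index. So by Faltings' theorem, a proper closed subset of $A$ meets $\Gamma$ in a set of density zero.

Silverman~\cite{Si1} attaches local heights $\lambda_{Y,v}\ge0$ to each closed subscheme $Y$ of $A$. They increase with $Y$, commute with pullback, satisfy $\lambda_{Y\cap Y',v}=\min(\lambda_{Y,v},\lambda_{Y',v})$, vanish for $Y=\emptyset$, and are the usual local heights for divisors. Each of these statements holds up to bounded errors which vanish for almost all $v$. Their normalized sum $h_Y$ is a logarithmic greatest common divisor. If a rational map $f$ is given by sections of a line bundle $M$ with common zero scheme $Y$, then
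\begin{equation}
\label{drop}
h(f(P))=h_M(P)-h_Y(P)+O(1)\qquad(P\notin Y).
\end{equation}

When $Y$ has codimension at least $2$, Vojta's conjecture predicts that $h_Y(P)\le\varepsilon|P|^2$ outside a proper closed subset~\cite{Si2}. We need this only outside a set of density zero. The point of the proof is that $K$ translates of $Y$ lie on a hypersurface of degree $O(\sqrt K)$.

\begin{prop}
\label{average}
Let $Y\subset A$ be a closed subscheme over $k$ of codimension at least $2$. For each $\varepsilon>0$, the set of $P\in\Gamma\setminus Y$ with $h_Y(P)>\varepsilon|P|^2$ has density zero.
\end{prop}

\begin{proof}
We may assume that $Y$ is nonempty, so $g\ge2$. Fix a positive integer $K$. Since $\Gamma$ is dense, we can choose $\gamma_1,\ldots,\gamma_K\in\Gamma$ successively so that $Y_i=Y-\gamma_i$ contains no component of any intersection of earlier translates. Then any $g$ of the $Y_i$ have empty intersection.

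By relative Serre vanishing for the family of translates of $Y$, there are $c_1$ and $l_0$, independent of $\gamma$, such that
$$h^0(Y-\gamma,L^l)\le c_1l^{g-2}\qquad(l\ge l_0).$$
On the other hand, $h^0(A,L^l)\ge l^g$. Take the least $l\ge l_0$ with $l^2>c_1K$. Then some divisor $D\in|L^l|$, defined over $k$, contains every $Y_i$ as a subscheme.

Up to the usual errors, at each place at most $g-1$ of the numbers $\lambda_{Y_i,v}(P)$ are nonzero, and each is at most $\lambda_{D,v}(P)$. Summing over the places gives
\begin{equation}
\label{translates}
\sum_{i=1}^Kh_Y(P+\gamma_i)\le gl\,|P|^2+O_K(1)\qquad(P\in\Gamma\setminus D).
\end{equation}
Let $E=\bigcup(D+\gamma_i)$. For large $R$, if $Q\in\Gamma_R\setminus E$ then every $Q-\gamma_i$ lies in $\Gamma_{2R}\setminus D$. Summing~(\ref{translates}) over the latter set, we find for large $R$ that
$$K\sum_{Q\in\Gamma_R\setminus E}h_Y(Q)\le c_2\sqrt K\,R^{r+2},$$
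with $c_2$ independent of $K$. As $E\cap\Gamma$ has density zero, the number of $Q$ with $R/2<|Q|\le R$ and $h_Y(Q)>\varepsilon|Q|^2$ is at most
$$\frac{4c_2}{\varepsilon\sqrt K}R^r+o(R^r).$$
Since $K$ is arbitrary, this number is $o(R^r)$. Summing over dyadic shells completes the proof.
\end{proof}

\section{The values of a rational map}
\label{asymptotic}

A {\em chart} is a quadruple $(A,\Gamma,U,f)$ in which $A$ is an abelian variety over $k$, $\Gamma$ is a Zariski dense subgroup of finite index in $A(k)$, $U\subset A$ is a dense open subvariety over $k$, and $f:U\to\PP^e$ is a morphism over $k$. Its {\em rank} is that of $\Gamma$, and its {\em value set} is $f(U\cap\Gamma)$.

Let $\calX\subset A\times\PP^e$ be the closure of the graph of $f$, so that $\calX_y\cap U=f^{-1}(y)$. We call the chart {\em tight} if $P\in(\calX_{f(P)})^\circ$ for every $P\in U$. Equivalently, $f$ is nonconstant on every coset of positive dimension that meets $U$.

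\begin{lemma}
\label{charts}
Let $A$, $U$, $f$, $r$ be as in Theorem~\ref{values}, and let $\Gamma$ have finite index in $A(k)$. Then $f(U\cap\Gamma)$ is the union of the value sets of finitely many tight charts of rank at most $r$. Under the last hypothesis of Theorem~\ref{values}, one of them has rank $r$.
\end{lemma}

\begin{proof}
We use induction on $\dim U$. By Faltings' theorem, the closure of $U\cap\Gamma$ is a finite union of cosets, each defined over $k$ and having a dense set of points in $U\cap\Gamma$. Treating these separately and translating, we may assume that $(A,\Gamma,U,f)$ is a chart. A chart of dimension $0$ is tight.

Let $G$ be the largest abelian subvariety under which the rational map $f$ is invariant. It is defined over $k$. Suppose that $G\ne0$. Then $f$ descends to the open image of $U$ in $A/G$. By Poincar\'e reducibility over $k$, the group $\Gamma\cap G$ is dense in $G$, and the image of $\Gamma$ has finite index in $(A/G)(k)$. In particular, if $P\in\Gamma$ and $P+G$ meets $U$, then it meets $U\cap\Gamma$. So we obtain a chart of smaller dimension with the same value set, and induction applies.

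Now suppose that $G=0$. Let $\calG_d$ be the set given by Lemma~\ref{finitelist} for the fibers of $\calX$. For each nonzero $G'\in\calG_d$, the set
$$\{P\in U:P+G'\subset\calX_{f(P)}\}$$
is closed in $U$, and is not all of $U$. The union $U'$ of these sets consists of the $P$ with $P\notin(\calX_{f(P)})^\circ$, so it is defined over $k$. Then $(A,\Gamma,U\setminus U',f)$ is tight, and induction applies to $U'$. This case also proves the last assertion.
\end{proof}

\begin{lemma}
\label{onechart}
Let $(A,\Gamma,U,f)$ be a tight chart of rank $\rho\ge1$. Then
\begin{equation}
\label{lower}
|P|^2=O(1+h(f(P)))\qquad(P\in U\cap\Gamma).
\end{equation}
For each translate $\Lambda\subset\Gamma$ of a subgroup of finite index, there is $c_\Lambda>0$ such that
$$\#\{P\in U\cap\Lambda:h(f(P))\le T\}\sim c_\Lambda T^{\rho/2}.$$
\end{lemma}

\begin{proof}
The bound~(\ref{lower}) follows from Lemma~\ref{types}(b) and Proposition~\ref{linear}, applied to $\calX_{f(P)}$.

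Since $A$ is smooth, $f$ is given by sections of a line bundle $M$ whose common zero scheme $Y$ has codimension at least $2$. If $M$ were not ample, it would be algebraically trivial on the translates of a nonzero abelian subvariety (see~\cite[\S6]{Mu}). The ratios of its sections would then be constant on a general translate, contrary to tightness. So $M$ is ample, and
$$h_M(P)=q(P)+O(1+|P|)$$
for a positive definite quadratic form $q$ on $\Gamma\otimes\R$.

Let $\varepsilon>0$. By~(\ref{drop}) and Proposition~\ref{average}, we have $|h(f(P))-q(P)|\le\varepsilon q(P)$ outside a set of density zero. By~(\ref{lower}), a set of density zero contributes only $o(T^{\rho/2})$ to our count. Also $\Gamma\setminus U$ has density zero. Letting $\varepsilon\to0$, we see that the count is asymptotic to the number of $P\in\Lambda$ in the ellipsoid $q(P)\le T$, which has the stated form.
\end{proof}

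It remains to allow for values that are taken more than once.

\begin{proof}[Proof of Theorem~\ref{values}]
Apply Lemma~\ref{charts} with $\Gamma=A(k)$, and let $\rho$ be the largest rank that occurs. If $\rho=0$, the value set is finite and nonempty, and we are done. Otherwise, by~(\ref{lower}), the charts of smaller rank contribute $O(T^{(\rho-1)/2})$ values.

Let $(A_i,\Gamma_i,U_i,f_i)$ be the charts of rank $\rho$, and let $\Omega$ be the disjoint union of the sets $U_i\cap\Gamma_i$. We write $f$ also for the map on $\Omega$ given by the $f_i$. For $P\in\Omega$, let $\nu(P)$ be the number of $P'\in\Omega$ with $f(P')=f(P)$. This is finite by~(\ref{lower}). We must estimate
\begin{equation}
\label{weighted}
\sum_{P\in\Omega,\ h(f(P))\le T}\frac1{\nu(P)}.
\end{equation}
We claim that, outside a set of density zero in $\Gamma_i$, the number $\nu(P)$ depends only on the class of $P$ modulo a subgroup of finite index.

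Fix $i$ and $j$, and consider the pairs $(P,P')$ in $(U_i\cap\Gamma_i)\times(U_j\cap\Gamma_j)$ with $f_i(P)=f_j(P')$. By Faltings' theorem, the components $Z$ of their Zariski closure are cosets in $A_i\times A_j$. The equation $f_i=f_j$ holds on the dense open subset $Z\cap(U_i\times U_j)$ of $Z$. The projection $Z\to A_i$ has finite fibers, since otherwise $f_j$ would be constant on a coset of positive dimension meeting $U_j$.

Call $Z$ {\em dominant} if it maps onto $A_i$. Remove from $A_i$ the images of the components that are not dominant, of the intersections of distinct components, and of the sets $Z\setminus(U_i\times U_j)$. All these have dimension less than $\dim A_i$, so we have removed a set of density zero from $\Gamma_i$. For each remaining $P$, the contribution of chart $j$ to $\nu(P)$ is
$$\sum_{Z\text{ dominant}}\#\{P'\in\Gamma_j:(P,P')\in Z\}.$$
Now $Z\cap(\Gamma_i\times\Gamma_j)$ is a translate of a subgroup. Hence each summand is constant on a translate of a subgroup of $\Gamma_i$, and zero elsewhere. That subgroup either has finite index, or its translate has density zero. This proves the claim.

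Since $0<1/\nu\le1$, the bound~(\ref{lower}) shows that sets of density zero contribute $o(T^{\rho/2})$ to~(\ref{weighted}). Applying Lemma~\ref{onechart} to each of the finitely many residue classes, we find that~(\ref{weighted}) is asymptotic to $cT^{\rho/2}$ with $c>0$. The last assertion of the theorem follows from the last assertion of Lemma~\ref{charts}.
\end{proof}

\section{Curves covering a fixed elliptic curve}
\label{remarks}

Our method requires the images of the members of the family to move inside one abelian variety. It gives nothing when they all map onto the same coset. The simplest such case is the following.

\begin{question}
Let $E$ be an elliptic curve over $\Q$ of positive rank, with origin $O$, and let $n\ge2$. Order the nonzero functions $\varphi\in H^0(E,\calO(2nO))$ by the height of their coordinates in a fixed basis. Is it true for almost all $\varphi$ that there is no nonzero $P\in E(\Q)$ for which $\varphi(P)$ is a square?
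\end{question}

For general $\varphi$ the curve $y^2=\varphi(P)$ has genus $n+1$, and so has finitely many rational points. But the factor of its Jacobian complementary to $E$ varies with $\varphi$. Points on different members therefore no longer lie in one group of finite rank, and the compactness argument of Section~\ref{bound} is unavailable.

\begin{thebibliography}{99}

\bibitem{Bh} M. Bhargava, Most hyperelliptic curves over $\Q$ have no rational points, arXiv:1308.0395.

\bibitem{Bo} F. A. Bogomolov, Points of finite order on an abelian variety, {\em Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 44} (1980).

\bibitem{BGS} J.-B. Bost, H. Gillet and C. Soul\'e, Heights of projective varieties and positive Green forms, {\em J. Amer. Math. Soc.} {\bf 7} (1994).

\bibitem{BBL} M. J. Bright, T. D. Browning and D. Loughran, Failures of weak approximation in families, {\em Compos. Math.} {\bf 152} (2016).

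\bibitem{vB} J. von Buhren, Borne de hauteur semi-effective pour le probl\`eme de Mordell--Lang dans une vari\'et\'e ab\'elienne, {\em J. Th\'eor. Nombres Bordeaux} {\bf 29} (2017).

\bibitem{CDRRZ} P. Corvaja, J. Demeio, A. Rapinchuk, J. Ren and U. Zannier, Purely exponential parametrizations and their group-theoretic applications, arXiv preprint, 2023.

\bibitem{Di} G. A. Dill, Generalized Vojta--R\'emond inequality, arXiv preprint, 2018. See also: Unlikely intersections with isogeny orbits in a product of elliptic schemes, {\em Math. Ann.} {\bf 377} (2020).

\bibitem{Fa} G. Faltings, The general case of S. Lang's conjecture, in {\em Barsotti Symposium in Algebraic Geometry}, Academic Press, 1994.

\bibitem{MV} D. Masser and J. D. Vaaler, Counting algebraic numbers with large height II, {\em Trans. Amer. Math. Soc.} {\bf 359} (2007).

\bibitem{Mu} D. Mumford, {\em Abelian Varieties}, Oxford University Press, 1970.

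\bibitem{Ne} A. N\'eron, Quasi-fonctions et hauteurs sur les vari\'et\'es ab\'eliennes, {\em Ann. of Math.} {\bf 82} (1965).

\bibitem{OPS} A. Ostafe, C. Pomerance and I. E. Shparlinski, Counting solvable $S$-unit equations and linear recurrence sequences with zeros, arXiv preprint, 2025.

\bibitem{PS} B. Poonen and M. Stoll, Most odd degree hyperelliptic curves have only one rational point, {\em Ann. of Math.} {\bf 180} (2014).

\bibitem{PV} B. Poonen and J. F. Voloch, Random Diophantine equations, in {\em Arithmetic of Higher-Dimensional Algebraic Varieties}, Progr. Math. {\bf 226}, Birkh\"auser, 2004.

\bibitem{Re} G. R\'emond, In\'egalit\'e de Vojta g\'en\'eralis\'ee, {\em Bull. Soc. Math. France} {\bf 133} (2005).

\bibitem{Si1} J. H. Silverman, Arithmetic distance functions and height functions in Diophantine geometry, {\em Math. Ann.} {\bf 279} (1987).

\bibitem{Si2} J. H. Silverman, Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for blowups, {\em Monatsh. Math.} {\bf 145} (2005).

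\end{thebibliography}

\end{document}
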